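\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\F}{\mathbb{F}_q}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}

\begin{document}

\title{Secret-message capacity of a line network\\ with any number of eavesdropped channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Abstract}

A source sends a secret message over a line of $N$ erasure channels with public state
feedback, and an eavesdropper listens to an unknown set of $V$ of them. Papadopoulos, Czap
and Fragouli found the capacity for $V=1$ and $V=N$, and gave an outer bound for the other
values. For relays without private randomness we determine the large-packet capacity for
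every $V$, in closed form: their bound is approached as the packet length $L$ grows, with a
gap of $O(L^{-1/(16N)})$. Neither hypothesis can be dropped. We exhibit a network whose
capacity is strictly below the bound for every finite $L$, so the capacity depends on the
packet length. We also exhibit a three-hop network, with limited randomness at one relay,
whose capacity is at most three quarters of the bound for all $L$.

\section{Introduction}

We study a path of $N$ packet erasure channels that joins a source to a destination through
$N-1$ relays. Every reception is publicly acknowledged. A passive eavesdropper, Eve, selects
$V$ channels and overhears them through erasures of her own. The nodes know $V$ but not her
selection, and the message must be strongly secret whichever selection she makes.

The values $1<V<N$ raise a difficulty that the two extremes do not. A relay with no
randomness of its own must protect the next hop with packets it has received. If $V=1$, an
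Eve on that hop knows nothing about these packets. If $V=N$, the relay knows how much Eve has
learned and can hash it away. In between, Eve may have spent many taps upstream or saved them
for later. Hashing then discards packets that are needed against one Eve, while coding across
unhashed packets helps another.

Our main contribution is the capacity for every $N$ and $V$, in the limit of long packets,
for arbitrary erasure probabilities, any rate of source randomness, and deterministic relays.
The closest earlier work is \cite{line}, which introduced the problem, solved $V=1$ and $V=N$
for any amount of relay randomness, and bounded the remaining cases by a linear program (LP).
It builds on the single-channel capacity of \cite{single}. Other small networks with one
eavesdropped channel are solved in \cite{three}. Achievable rates for general topologies
appear in \cite{snc,lp}; the LPs of \cite{lp} allow several eavesdropped edges, and are shown
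to be optimal on the line for $V=1$. Cai and Hayashi \cite{caihayashi} find the capacity of
error-free layered relay networks with restricted relay randomness. There Eve has a separate
budget in each layer, which is the analogue of $V=N$. We know of no earlier result that
decides whether the bound of \cite{line} is tight for $1<V<N$.

Our scheme rests on a one-hop algorithm that is asymptotically optimal for all amounts of
prior knowledge at Eve at once. It runs many interleaved retransmission (ARQ) queues and
sends a hash of their contents in each slot. We combine it with three known tools: random
linear hashing \cite{pa}, encryption with material from earlier blocks \cite{afjk}, and
wiretap coding by resolvability \cite{hayashi,hk,bk}.

Two side results mark the limits of the theorem. First, long packets are necessary: no
formula in the erasure probabilities and randomness rates alone gives the capacity for every
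packet length. Second, with limited relay randomness the bound of \cite{line} is not tight
even for long packets, already for $N=3$ and $V=2$. We do not determine the capacity in
these two regimes.

Section~\ref{sec:model} sets up the model and Section~\ref{sec:main} states the results.
Section~\ref{sec:hop} gives the one-hop algorithm, and Section~\ref{sec:line} builds the
network code from it. The converse proofs are in the Appendices.

\section{System model and Notation}\label{sec:model}

We use the model of \cite{line}. Write $[N]=\{1,\dots,N\}$. Hop $j\in[N]$ joins node $j-1$ to
node $j$. In slot $i$ its input is a packet $X_{ji}\in\F^L$. Node $j$ obtains $Y_{ji}$, which
is an erasure with probability $\delta_j$ and equals $X_{ji}$ otherwise. Eve's output $Z_{ji}$
is defined in the same way with probability $\delta_{jE}$. All erasures are independent. The
erasure states of the legitimate nodes up to slot $i$, denoted $S^i$, become public after that
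slot. Superscripts denote sequences, as in $Y_j^i=(Y_{j1},\dots,Y_{ji})$.

Rates are in packets per slot. In a code of length $n$, node $j<N$ has a private source $U_j$
of $\lfloor nLD_j\rfloor$ uniform symbols of $\F$, and $D_j=\infty$ means no restriction. The
message and the sources are independent. A relay with $D_j=0$ is \emph{deterministic}. To
exclude degenerate cases we assume $\delta_j<1$, $\delta_{jE}>0$ and $D_0>0$.

\begin{defn}
A rate $m$ is achievable in the V-Eves line network if, for every $\epsilon>0$ and all large
$n$, there are a message $W$, uniform on at least $q^{Ln(m-\epsilon)}$ values, encoders
\[
X_{1i}=f_{1i}(W,U_0,S^{i-1}),\qquad X_{ji}=f_{ji}(Y_{j-1}^{i-1},U_{j-1},S^{i-1})\quad(j\ge2),
\]
and a decoder $\hat W(Y_N^n)$, such that $\Pr\{\hat W\ne W\}<\epsilon$ and
$I(W;Z_A^nS^n)<\epsilon$ for every $A\subseteq[N]$ with $|A|=V$. Here
$Z_A^n=(Z_j^n)_{j\in A}$. The capacity $C_{SM}(L,q)$ is the supremum of the achievable rates.
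\end{defn}

Given a wiretap set $A$, let $\delta^A_{jE}=\delta_{jE}$ for $j\in A$ and $\delta^A_{jE}=1$
otherwise. Suppressing $A$ from the notation, put
\[
b_j=1-\delta_j,\quad e_j=1-\delta^A_{jE},\quad u_j=1-\delta_j\delta^A_{jE},\quad
\alpha_j=1-\frac{e_j}{u_j},\quad \pi_j=\prod_{k=j}^N\alpha_k,\quad
g_j(m)=m+u_j\Big(1-\frac m{b_j}\Big).
\]
We call a packet on hop $j$ \emph{heard} if node $j$ or Eve receives it. This has probability
$u_j$, and $\alpha_j>0$ is the probability that a heard packet reaches node $j$ only. For
$j\notin A$ we have $\alpha_j=1$ and $g_j(m)=b_j$.

Let $\bar C$ be the value of the outer-bound LP of \cite[Theorem 9]{line}.\footnote{We include
the constraint $d_1\le D_0$ when hop $1$ is not eavesdropped. It is absent from the statement
in \cite{line} but is derived in the proof there.} Giving each LP variable in turn its largest
allowed value leads to the recursion
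\begin{equation}\label{eq:rec}
h_0=m+D_0,\qquad h_j=\alpha_j\min\{h_{j-1},g_j(m)\}+D_j\qquad(D_N=0),
\end{equation}
where the variable $d_j$ of \cite{line} is $h_j-m-D_j$. Thus $\bar C$ is the largest $m$ such
that $h_j\ge m+D_j$ for all $j$ and all $A$ of size $V$. One may think of $h_j$ as the rate of
the data that node $j$ holds and Eve does not know.

\section{Main Results}\label{sec:main}

\subsection{V-Eves Line Network}

\begin{thm}\label{thm:main}
Suppose that the relays are deterministic. For all $1\le V\le N$, $L$ and $q$,
\[
\bar C-cL^{-1/(16N)}\le C_{SM}(L,q)\le\bar C,
\]
where $c$ depends only on $N$, $D_0$ and the erasure probabilities. The large-packet capacity
is therefore $\bar C$, and it is given by
\begin{equation}\label{eq:formula}
\frac1{\bar C}=\max_{|A|=V}\ \max\left\{\frac{\pi_1^{-1}-1}{D_0},\
\max_{j\in[N]}\Big(\frac1{b_j}+\frac{\pi_j^{-1}-1}{u_j}\Big)\right\}.
\end{equation}
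\end{thm}

To obtain \eqref{eq:formula}, note that for deterministic relays \eqref{eq:rec} gives
\begin{equation}\label{eq:unroll}
h_N=\min\Big\{\pi_1(m+D_0),\ \min_{j\in[N]}\pi_jg_j(m)\Big\},
\end{equation}
and that $h_N\ge m\ge0$ implies $h_0\ge\dots\ge h_N\ge m$. Solving $h_N\ge m$ for $m$ yields
the formula. The scheme is in Sections~\ref{sec:hop} and \ref{sec:line}, and the converse is
in Appendix A.

At most $2N+1$ sets $A$ have to be examined in \eqref{eq:formula}. Once we fix $j$ and decide
whether $j\in A$, the remaining taps go to the later hops on which a tap gives the smallest
$\alpha_k$. The term in $D_0$ is treated likewise, and is redundant if $D_0\ge1$. For example,
identical hops with $V<N$ and $D_0\ge1$ give
$\bar C=(1-\delta)\big(\delta_E(1-\delta)/(1-\delta\delta_E)\big)^V$.

\subsection{Dependence on the packet length}

\begin{thm}\label{thm:packet}
Let $N=5$, $V=3$ and $D_0=\infty$, with deterministic relays. Let
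$(\delta_3,\delta_{3E})=(\frac12,1)$, and $(\delta_j,\delta_{jE})=(0,\frac12)$ for $j\ne3$.
Then $C_{SM}(L,q)\to\bar C=\frac18$ as $L\to\infty$, but $C_{SM}(L,q)<\frac18$ for every $L$
and $q$.
\end{thm}

For comparison, the All-Eves scheme of \cite{line} has rate $\frac1{16}$ on this network.

\subsection{Limited randomness at a relay}

\begin{thm}\label{thm:relay}
Let $N=3$, $V=2$, $\delta_1=\delta_2=\delta_3=0$,
$(\delta_{1E},\delta_{2E},\delta_{3E})=(\frac13,\frac12,\frac12)$ and
$(D_0,D_1,D_2)=(\frac12,\frac14,0)$. Then $\bar C=\frac14$, but $C_{SM}(L,q)\le\frac3{16}$ for
every $L$ and $q$.
\end{thm}

Theorems~\ref{thm:packet} and \ref{thm:relay} hold for all codes, linear or not. They are
proved in Appendix B.

\section{Single channel with unknown side information at Eve: a building block}\label{sec:hop}

In this section and the next, the relays are deterministic and entropies are to base $q$. We
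may assume $D_0\le1$, since lowering a larger $D_0$ to $1$ does not change \eqref{eq:formula}.
Let $t$ be a large integer. All implied constants depend only on $N$, $D_0$ and the erasure
probabilities.

Put $\varepsilon=t^{-1/2}$. Let $m$ and $D$ be $(1-2\varepsilon)\bar C$ and
$(1-\varepsilon)D_0$, rounded down to multiples of $1/t$. Then $m\le b_j$ for all $j$. From now
on $h_j$ is computed with this $m$ and with $D$ in place of $D_0$. By \eqref{eq:unroll},
$h_N-m$ is a concave Lipschitz function of $(m,D)$. It is nonnegative at $(\bar C,D_0)$ and at
$(0,0)$, and positive at $(0,D_0)$. Before rounding, $(m,D)$ is the average of these three
points with weights $1-2\varepsilon,\varepsilon,\varepsilon$. Hence there is a constant
$c_0>0$ such that, for large $t$,
\begin{equation}\label{eq:slack}
h_j\ge h_N\ge m+c_0t^{-1/2}\qquad\text{for all $j$ and $A$.}
\end{equation}

\subsection{Blocks and their properties}

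A \emph{$j$-hop block of volume $v$} is a protocol on hops $1,\dots,j$ of the following kind.
The source holds independent uniform vectors $W\in\F^{mv}$ and $U\in\F^{Dv}$, and everyone
knows a finite list of independent, uniformly random matrices. Transmissions take place one at
a time in a fixed order, each with fresh erasures. Those on hop $k$ have a common length
$\ell_k$, not necessarily $L$, and their lengths add up to $v$. Each is computed from what its
sender holds, the matrices and the earlier feedback. At the end node $j$ computes, from its
channel outputs and the matrices, an estimate $\hat W\in\F^{mv}$ and a further vector $R$ of
fixed length.

Let $\Omega$ consist of the matrices and all erasure patterns, including Eve's. We require all
transmissions and outputs to be linear in $(W,U)$ for each value of $\Omega$. Let $Z$ denote
the packets that Eve receives. We aim for three properties, the last two for every $A$ of size
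$V$:
\begin{itemize}
\item \textbf{P1:} The expected Hamming distance between $W$ and $\hat W$ is $O(v/t)$.
\item \textbf{P2:} $H(\hat W,R\mid Z,\Omega)\ge vh_j-O(v/t)$.
\item \textbf{P3:} $H(\hat W\mid Z,\Omega)\ge vm-O(v/t)$.
\end{itemize}
The $0$-hop block of volume $t$ with $\hat W=W$ and $R=U$ has all three.

We use two facts from linear algebra. First, one linear function of a uniform vector, given
another, is uniform on a coset of a fixed subspace, and its conditional entropy is the
dimension of that subspace. Second, a uniformly random $k\times k'$ matrix $G$ satisfies
\begin{equation}\label{eq:rank}
\E\operatorname{rank}G\ge\min\{k,k'\}-1 .
\end{equation}
Indeed, the kernel of a square submatrix has expected cardinality below $2$, and so has
expected dimension at most $1$ by Jensen's inequality.

\subsection{Interleaved ARQ with hashing}

Suppose we have a $(j-1)$-hop block of volume $v$. We drop the subscript $j$ from $b,u,\alpha$
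and set
\[
s=t^2,\qquad T=t^3,\qquad M=sT=t^5 .
\]
Run $M$ independent copies of the block, called \emph{items} and indexed by
$a\in[T]\times[s]$. Node $j-1$ then holds $(\hat W_a,R_a)$ for every $a$. It uses hop $j$ in
$T$ slots, with transmissions of length $\ell_j=sv$.

\begin{enumerate}
\item Item $(i,\sigma)$ is scheduled in those of the slots $i,i+\sigma,i+2\sigma,\dots$ that
lie in $[T]$. It is \emph{active} in its scheduled slots up to and including the first one that
node $j$ receives. Let $\mathcal Q_i$ be the set of items active in slot $i$. Both ends of the
hop know this set.
\item The packet in slot $i$ has two fields. The first has length $\lfloor s/b\rfloor mv$. It
lists $\hat W_a$ for the first $\lfloor s/b\rfloor$ items of $\mathcal Q_i$ in a fixed order,
padded with zeros if there are fewer.
\item The second field has the remaining length $\ell'\ge sv(1-m/b)$. It contains
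$\sum_{a\in\mathcal Q_i}G_{ia}R_a$, where the $G_{ia}$ are new random matrices.
\item An item is \emph{delivered} if it is listed in a first field that node $j$ receives. The
new estimate $\hat W'$ consists of $\hat W_a$ for delivered items and zeros for the others. The
new vector $R'$ consists of the received second fields, with zeros for the erased slots.
\end{enumerate}

This is a $j$-hop block of volume $Mv$ with message $W'=(W_a)_a$. We write $Z'$ and $\Omega'$
for its other variables. The algorithm does not depend on $A$. Against an Eve who already knows
much about each item, it behaves like ARQ. Against one who knows little, it behaves like the
MDS expansion of \cite{line}. The purpose of the $s$ different strides is to give all packets
nearly the same mix of new and retransmitted items, as the next lemma shows.

\subsection{Analysis of the algorithm}

\begin{lem}\label{lem:queue}
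Mark each slot independently with probability $p>0$. Let $F_i$ be the number of items that are
scheduled in slot $i$ and in no earlier marked slot. Then $\E F_i\le s/p$ and
$\E(F_i-s/p)^+\le\sqrt{6s}/p^2$.
\end{lem}

\begin{IEEEproof}
Extend the marking to all integers. For $\sigma\in[s]$ and $k\ge0$, let $\xi_{\sigma k}$
indicate that none of $i-\sigma,\dots,i-k\sigma$ is marked. Then
$F_i\le F=\sum_{\sigma,k}\xi_{\sigma k}$ and $\E F=s/p$. The indicators $\xi_{\sigma k}$ and
$\xi_{\sigma'k'}$ are independent unless their sets of slots meet. For given $\sigma,k,k'$ this
happens for at most $kk'$ values of $\sigma'$, and the covariance is then at most
$(1-p)^{\max\{k,k'\}}$. Therefore
\[
\operatorname{Var}F\le s\sum_{k,k'\ge1}kk'(1-p)^{\max\{k,k'\}}=s\sum_{k\ge1}k^3(1-p)^k\le6s/p^4 ,
\]
and $\E(F-\E F)^+\le\sqrt{\operatorname{Var}F}$ finishes the proof.
\end{IEEEproof}

\begin{lem}\label{lem:hop}
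If the $(j-1)$-hop block has P1--P3, then the new block has P1 and P2.
\end{lem}

\begin{IEEEproof}
The allowed error is $O(Mv/t)=O(t^4v)$.

\emph{Delivered and hidden items.} Let $k_a$ be the number of slots in which $a$ is scheduled.
At most $\sigma$ items of stride $\sigma$ have any given value of $k_a$, so
$\sum_a(1-b)^{k_a}\le s^2/b$. This bounds the expected number of items that are in no slot
received by node $j$. By Lemma~\ref{lem:queue} with $p=b$,
$\sum_i\E(|\mathcal Q_i|-\lfloor s/b\rfloor)^+=O(T\sqrt s)$. So the expected number of
undelivered items is $O(t^4)$, and P1 follows.

Call an item \emph{hidden} if it has a heard scheduled slot and the first such slot reaches
node $j$ only. Eve receives no packet of hop $j$ in which a hidden item is active. Item $a$ is
hidden with probability $\alpha(1-(1-u)^{k_a})$, and $u\ge b$. Hence the expected number of
items that are both hidden and delivered is at least $\alpha M-O(t^4)$.

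\emph{The first fields.} The items are independent given $\Omega'$. Which of them are hidden
and delivered depends only on the erasures of hop $j$, and Eve's packets on that hop are
functions of the items that are not hidden. So P3 gives
\begin{equation}\label{eq:first}
H(\hat W'\mid Z',\Omega')\ge(\alpha M-O(t^4))\,H(\hat W\mid Z,\Omega)\ge\alpha Mvm-O(t^4v).
\end{equation}

\emph{The second fields.} We bound $H(R'\mid\hat W',Z',\Omega')$ from below by revealing more
to Eve. First reveal every $\hat W_a$, which determines $\hat W'$ and all first fields. Given
$\Omega'$ and all $(\hat W_a,Z_a)$, the $R_a$ are independent, and $R_a$ is uniform on a coset
of a subspace $K_a$ determined by $\Omega_a$. We have $\dim K_a\le(m+D)v\le2v$ and, by P2,
\[
\E\dim K_a=H(R\mid\hat W,Z,\Omega)\ge v(h_{j-1}-m)-O(v/t).
\]
If this mean exceeds $vu(1-m/b)$, also reveal each $R_a$ independently, with the probability
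that lowers the mean to that value when we set $K_a=0$ for the revealed items. In either case
the $K_a$ are i.i.d.\ and independent of the erasures and matrices of hop $j$, and
$\mu=\E\dim K_a$ satisfies
\begin{equation}\label{eq:mu}
vm+\mu\ge v\min\{h_{j-1},g_j(m)\}-O(v/t),\qquad \mu s/u\le\ell'.
\end{equation}

Up to known shifts, the second fields are linear maps on $\bigoplus_aK_a$. Let $r_H$ be the
joint rank of these maps over the heard slots, and $r_E$ the joint rank over the slots that Eve
receives. Then
\[
H(R'\mid\hat W',Z',\Omega')\ge\E(r_H-r_E).
\]
Let $\mathcal F_i\subseteq\mathcal Q_i$ be the set of items scheduled in slot $i$ and in no
earlier heard slot. Put $f_i=\sum_{a\in\mathcal F_i}\dim K_a$, and let $\rho_i\le f_i$ be the
rank of the map of slot $i$ restricted to $\bigoplus_{a\in\mathcal F_i}K_a$.

The sets $\mathcal F_i$ of heard slots are disjoint, and an item of $\mathcal F_i$ is absent
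from all earlier heard slots. The joint map is thus block triangular, and
$r_H\ge\sum_{i\text{ heard}}\rho_i$. If an item is active in a slot that Eve receives, then she
also receives its first heard slot, since otherwise it would be hidden. So $r_E$ is at most the
sum of $f_i$ over her slots. The remaining heard slots account for exactly the hidden items,
which gives
\begin{equation}\label{eq:ranks}
r_H-r_E\ge\sum_{a\text{ hidden}}\dim K_a-\sum_{i=1}^T(f_i-\rho_i).
\end{equation}
By \eqref{eq:rank} and the second inequality in \eqref{eq:mu},
\[
\E(f_i-\rho_i)\le1+\E(f_i-\ell')^+
\le1+\E\big|f_i-\mu|\mathcal F_i|\big|+\mu\,\E(|\mathcal F_i|-s/u)^+ .
\]
Given $\mathcal F_i$, the variable $f_i$ is a sum of $|\mathcal F_i|$ independent terms in
$[0,2v]$ with mean $\mu$. So the middle term is at most $2v\sqrt{\E|\mathcal F_i|}$. By
Lemma~\ref{lem:queue} with $p=u$, the right side is $O(v\sqrt s)=O(tv)$. Taking expectations in
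\eqref{eq:ranks}, we get
\[
H(R'\mid\hat W',Z',\Omega')\ge\alpha M\mu-O(t^4v).
\]
Adding \eqref{eq:first} and using \eqref{eq:mu} gives
$H(\hat W',R'\mid Z',\Omega')\ge Mvh_j-O(t^4v)$, which is P2.
\end{IEEEproof}

\section{V-Eves line network}\label{sec:line}

\subsection{Restoring the secrecy of the message}

The block of Lemma~\ref{lem:hop} lacks P3, because the first fields are sent in the clear. Eve's
total uncertainty is large enough, but part of it has to be moved from $R$ to the message. We do
this without changing the distribution of the transmissions.

\begin{lem}\label{lem:chain}
A $j$-hop block of volume $v\ge t$ with P1 and P2 yields a $j$-hop block of volume $t^3v$ with
P1--P3 and the same transmission lengths.
\end{lem}

\begin{IEEEproof}
Run $B=t^3$ copies one after another. Write the new message as $W'=(W'_1,\dots,W'_B)$, put
$R_{<k}=(R_1,\dots,R_{k-1})$, and let $\Gamma_k$ be new random matrices with $mv$ rows. The
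input of copy $k$ and the new estimate of node $j$ are
\[
W_k=W'_k-\Gamma_kR_{<k},\qquad \hat W'_k=\hat W_k+\Gamma_kR_{<k},
\]
and $R'=(R_1,\dots,R_B)$. The source can compute $R_{<k}$ before copy $k$ starts, because the
relays are deterministic and all feedback is public.

For fixed $\Omega'$, the map $(W'_k,U_k)_k\mapsto(W_k,U_k)_k$ is a triangular linear bijection.
So the copies are independent, each has the law of the given block, and they are independent of
the $\Gamma_k$. Moreover $\hat W'_k-W'_k=\hat W_k-W_k$, and $(\hat W',R')$ is in bijection with
$(\hat W_k,R_k)_k$ given $\Omega'$. Hence P1 and P2 are preserved.

Let $\eta_k+mv$ be the entropy of $(\hat W_k,R_k)$ given $Z_k$, at the realized value of
$\Omega_k$. The $\eta_k$ are i.i.d.\ with $|\eta_k|\le2v$. By P2 and \eqref{eq:slack},
$\E\eta_k\ge c_0v/(2\sqrt t)$ for large $t$. Given $(\hat W'_{<k},Z',\Omega')$, the vector
$R_{<k}$ is independent of $\hat W_k$, and it is uniform on a coset of a subspace $J_k$ that
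does not depend on $\Gamma_k$. The pair $(\hat W'_{<k},R_{<k})$ is in bijection with
$(\hat W_{<k},R_{<k})$, and $\hat W'_{<k}$ has $(k-1)mv$ symbols. Therefore
$\dim J_k\ge\eta_1+\dots+\eta_{k-1}$.

For $k>t^2$ this sum has mean at least $2mv$, and Chebyshev's inequality gives
$\Pr\{\dim J_k<mv\}=O(t/(k-1))=O(1/t)$. By \eqref{eq:rank},
\[
H(\hat W'_k\mid\hat W'_{<k},Z',\Omega')\ge\E\dim(\Gamma_kJ_k)
\ge\E\min\{mv,\dim J_k\}-1\ge mv-O(v/t).
\]
Summing over $t^2<k\le t^3$ proves P3.
\end{IEEEproof}

\subsection{Achievability in Theorem~\ref{thm:main}}

Take $t=\lfloor L^{1/(8N)}\rfloor$. We may assume that $t$ is large, since bounded $t$ is
covered by enlarging $c$. Start from the $0$-hop block and apply Lemmas~\ref{lem:hop} and
\ref{lem:chain} for $j=1,\dots,N$. We obtain an $N$-hop block with P1--P3, volume
$v=t^{8N+1}$ and lengths $\ell_j=t^{8j-5}$.

\emph{Fixing the matrices.} For each value of the matrices, consider the expected Hamming
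distance in P1 and the deficits $vm-H(\hat W\mid Z,\Omega)$ of the at most $2^N$ sets $A$.
These are nonnegative and their sum has mean $O(v/t)$. Fix matrices for which the sum is
$O(v/t)$. Fano's inequality, applied to each symbol, bounds both $H(W\mid\hat W)$ and
$H(\hat W\mid W)$ by $O(vt^{-1}\log t)$. Since
$H(W\mid Z,\Omega)\ge H(\hat W\mid Z,\Omega)-H(\hat W\mid W)$, there is a positive
$\lambda=O(t^{-1}\log t)$ with
\begin{equation}\label{eq:inner}
I(W;\hat W)\ge(m-\lambda)v,\qquad I(W;Z\mid\Omega)\le\lambda v\quad\text{for all }A.
\end{equation}

\emph{Filling the packets.} Put $L'=\ell_N\lfloor L/\ell_N\rfloor\ge L(1-1/t)$, which every
$\ell_j$ divides. A \emph{bundle} consists of $L'$ copies of the block, with independent inputs,
run in lockstep. In a step on hop $j$, their $L'$ transmissions are placed in $\ell_j$ packets,
$L'/\ell_j$ to a packet. A bundle therefore uses each hop $v$ times. Different copies share
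erasures, but each copy sees erasures with the correct law, and the copies are independent
given the erasures. Writing bundle variables in bold, we get from \eqref{eq:inner}
\begin{equation}\label{eq:bundle}
I(\mathbf W;\hat{\mathbf W})\ge(m-\lambda)vL',\qquad
I(\mathbf W;\mathbf Z,\mathbf\Omega)\le\lambda vL'.
\end{equation}

\emph{Pipelining.} Divide time into frames of $v$ slots. Assign each of the $Nv$ packets of a
bundle a position in $[v]$, with different positions for packets on the same hop. Bundle
$\beta$ sends its $i$th packet in frame $\beta+i-1$, at the assigned position. There are no
collisions, the order within each bundle is respected, and $k$ bundles take $(k+Nv-1)v$ slots.

\emph{Strong secrecy.} With fresh source randomness in each, the bundles are uses of a finite
memoryless channel with input $\mathbf W$. We apply the following result of Hou and Kramer
\cite[Theorem 1 and its proof]{hk}. Draw a codebook of length $k$ with i.i.d.\ letters, at a
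rate above the mutual information of a finite memoryless channel under the letter distribution.
Then the expected divergence of the output law of a uniformly chosen codeword from the i.i.d.\
output law tends to zero as $k\to\infty$.

Take messages at rate $(m-4\lambda)vL'$ symbols per bundle. For each message draw a codebook of
rate $2\lambda vL'$ with uniform letters, from which the source picks a codeword uniformly. By
\eqref{eq:bundle} the total rate is below $I(\mathbf W;\hat{\mathbf W})$, so the expected error
probability is exponentially small in $k$. For each $A$, the information that Eve has about the
message is at most the average of the above divergences over the messages, so its expectation
tends to zero. There are finitely many sets $A$, and by Markov's inequality one choice of
codebooks meets all the requirements.

The source uses randomness at rate at most $D+2\lambda$, which is less than $D_0$ for large
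$t$. As $k\to\infty$ the message rate tends to
$(m-4\lambda)L'/L=\bar C-O(t^{-1/2})$. This proves the lower bound in Theorem~\ref{thm:main}.

\paragraph*{Extensions}
Neither the scheme nor the converse uses the size of $A$. Theorem~\ref{thm:main} therefore holds
for any family of wiretap sets, with the outer maximum in \eqref{eq:formula} taken over that
family. We can also let some relays have ample randomness.

\begin{cor}
Suppose that every relay has $D_j=0$ or $D_j\ge1$. Cut the line at the relays of the second
kind, and regard each segment as a line network in which $\min\{V,\text{its length}\}$ hops are
eavesdropped. Then $\lim_{L\to\infty}C_{SM}(L,q)$ is the smallest of the values $\bar C$ that
\eqref{eq:formula} gives for the segments.
\end{cor}

\begin{IEEEproof}
Appendix A applies to the hops of any one segment, with $A$ inside it. Only its bound
$a_1\le n(m+D_0)$ refers to the source, and for the later segments the corresponding term of
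\eqref{eq:formula} is redundant.

For achievability, let the cutting relays decode and re-encode with the codes above. If every
segment were given the true message, Eve's views of the segments would be independent given the
message, so the leakage would be at most the sum of the separate leakages. The actual system
differs from this one with exponentially small probability, which changes the leakage by $o(1)$.
Pipelining a large fixed number of independent messages makes the loss from decoding delay
arbitrarily small.
\end{IEEEproof}

\section*{Appendix A}

We prove the upper bound in Theorem~\ref{thm:main}. The bound is due to \cite{line}. The
derivation there treats the states of a hop as independent of what is sent on earlier hops. That
fails if the source reacts to downstream feedback, as ours does, so we give a proof that covers
such codes.

In both Appendices entropies are to base $q^L$, and $\lesssim$, $\gtrsim$, $\approx$ denote
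relations that hold up to $o(n)$. Consider a sequence of codes with $H(W)\approx nm$ and
vanishing error and leakage. Let $\Omega$ be the collection of all erasure patterns. Whatever
the relay randomness, $Y_N^n$ is a function of $(Y_j^n,\Omega)$ and of $(U_j,\dots,U_{N-1})$,
and the latter is independent of $(W,Y_j^n,\Omega)$. Eve's patterns inside $A$ can be read from
$Z_A^n$, and those outside $A$ are independent of $(W,Z_A^n,S^n)$. Fano's inequality and secrecy
thus give, for all $j$ and $|A|\le V$,
\begin{equation}\label{eq:fano}
H(W\mid Y_j^n,\Omega)\approx0,\qquad H(Y_j^n\mid Z_A^n,\Omega)\gtrsim nm .
\end{equation}

Now let the relays be deterministic and fix $A$. Order the $nN$ transmissions by slot, and
arbitrarily within a slot. For a transmission with input $X$, a superscript ``$-$'' denotes the
part of a sequence that precedes it. Let $Y_{N+1}$ be constant. For $k\in[N]$ and
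$j\in[N+1]$ define
\[
x_{kj}=\sum H(X\mid Y_j^-,Z_A^-,\Omega^-),\qquad
y_{kj}=\sum H(X\mid W,Y_j^-,Z_A^-,\Omega^-),
\]
where the sums run over the transmissions on hop $k$. Put $a_j=u_jx_{jj}$ for $j\in[N]$ and
$a_{N+1}=0$.

\begin{lem}\label{lem:flow}
We have $a_1\le H(W,U_0)$ and $nm\lesssim\alpha_Na_N$. For every $j\in[N]$ we have
$a_{j+1}\le\alpha_ja_j$ and $a_j\lesssim ng_j(m)$.
\end{lem}

\begin{IEEEproof}
The pair $(Y_j^-,\Omega^-)$ determines $Y_{j+1}^-$, and it determines $X$ if the transmission is
on a hop $k>j$. So $x_{kj}\le x_{k,j+1}$, and $x_{kj}=y_{kj}=0$ for $k>j$. Present and future
erasures are independent of $W$, $X$ and the past. The chain rule therefore gives, for
$j\in[N+1]$,
\begin{equation}\label{eq:psi}
\Psi_j:=H(Y_j^n,Z_A^n\mid\Omega)=a_j+\sum_{k<j}e_kx_{kj}.
\end{equation}
In particular $a_1=\Psi_1\le H(W,U_0)$. For $j\in[N]$ it also follows that
\[
0\le\Psi_j-\Psi_{j+1}\le a_j-e_jx_{jj}-a_{j+1}=\alpha_ja_j-a_{j+1}.
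\]
For $j=N$ the difference is $H(Y_N^n\mid Z_A^n,\Omega)\gtrsim nm$.

Identity \eqref{eq:psi} also holds conditionally on $W$, with $y$ in place of $x$. Subtracting
the two versions and using $y_{kj}\le x_{kj}$ gives
\[
a_j-u_jy_{jj}\le I(W;Y_j^n,Z_A^n\mid\Omega)\lesssim nm .
\]
Finally, summing over the transmissions on hop $j$ and using \eqref{eq:fano},
\[
b_jy_{jj}\le b_j\sum H(X\mid W,Y_j^-,\Omega^-)=H(Y_j^n\mid W,\Omega)
=H(Y_j^n\mid\Omega)-I(W;Y_j^n\mid\Omega)\lesssim n(b_j-m).
\]
The last two displays give $a_j\lesssim ng_j(m)$.
\end{IEEEproof}

By the lemma, $nm\lesssim\pi_ja_j$ for every $j$. Hence $m\le\pi_jg_j(m)$ for every $j$, and
$m\le\pi_1(m+D_0)$. By \eqref{eq:unroll}, $h_N\ge m$ for every $A$, so $m\le\bar C$.

\section*{Appendix B}

We prove Theorems~\ref{thm:relay} and \ref{thm:packet}. We abbreviate $X_j^n,Z_j^n$ to
$X_j,Z_j$. For a sequence $X$ of $n$ packets, $X[x]$ denotes a sample that keeps each packet
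with probability $x$, using a fresh independent pattern. Thus $Z_j$ is a sample
$X_j[1-\delta_{jE}]$. All entropies are conditioned on $S^n$ and on the patterns of the samples.
The next lemma is a standard form of Han's inequality \cite{han}.

\begin{lem}\label{lem:sample}
For any $\Xi$, the function $\psi(x)=H(X_j[x]\mid\Xi)$ is concave, and
$\psi'(x)\ge\sum_iH(X_{ji}\mid X_j[x],\Xi)$. Consequently $H(X_j\mid X_j[x],\Xi)$ is convex and
nonincreasing in $x$, and is at most $(1-x)H(X_j\mid\Xi)$.
\end{lem}

\begin{IEEEproof}
The entropy is affine in the sampling probability of each coordinate. Differentiating shows that
$\psi'(x)$ is the sum over $i$ of the entropy of $X_{ji}$ given $\Xi$ and the sample of the other
coordinates. This sum is nonincreasing in $x$ and obeys the stated bound. The rest follows from
$H(X_j\mid X_j[x],\Xi)=\psi(1)-\psi(x)$ and $\psi(0)=0$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:relay}]
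Here $g_j\equiv1$. At $m=\frac14$, the sets $\{1,2\}$, $\{1,3\}$ and $\{2,3\}$ give
$(h_1,h_2,h_3)=(\frac12,\frac14,\frac14)$, $(\frac12,\frac12,\frac14)$ and
$(1,\frac12,\frac14)$ in \eqref{eq:rec}, so this $m$ is feasible. The set $\{2,3\}$ gives
$h_3\le\frac14$ for every $m$. Hence $\bar C=\frac14$.

Let $m$ be achievable. Since $X_3$ is a function of $X_2$, Lemma~\ref{lem:sample} and
\eqref{eq:fano} give
\begin{align*}
H(X_1\mid Z_2)&\ge3H(X_1\mid Z_1,Z_2)\gtrsim3nm,\\
H(Z_2)&\ge\tfrac12H(X_2)\ge H(X_2\mid Z_2)\ge H(X_3\mid Z_2)\ge2H(X_3\mid Z_2,Z_3)\gtrsim2nm .
\end{align*}
The left sides add up to $H(X_1,Z_2)\le H(W,U_0,U_1)\lesssim n(m+\frac34)$. So
$m\le\frac3{16}$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:packet}]
In \eqref{eq:formula} the term of a hop $j\ne3$ is $1/\pi_j\le8$, and that of hop $3$ is
$2/\pi_3\le8$. The value $8$ is attained, so $\bar C=\frac18$, and the limit follows from
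Theorem~\ref{thm:main}.

Fix $L$ and $q$, and suppose that $C_{SM}(L,q)=\frac18$. Then there is a sequence of codes that
satisfies \eqref{eq:fano} with $m=\frac18$. Given $S^n$, each $X_{j+1}$ is a function of $X_j$,
and $H(X_4)\le H(Y_3^n)\le n/2$. We will show that a sample of two thirds of $X_1$ reveals
information about individual packets of $X_4$, while a sample of one half reveals almost
nothing. We then show that this is impossible over a fixed alphabet.

\emph{Step 1: tight inequalities.} Let $k\in\{1,2\}$. By Lemma~\ref{lem:sample} and
\eqref{eq:fano},
\[
n\ge H(X_k)\ge2H(X_k\mid Z_k)\ge2H(X_4\mid Z_k)\ge4H(X_4\mid Z_k,Z_4)
\ge8H(X_5\mid Z_k,Z_4,Z_5)\gtrsim n .
\]
Every step is therefore tight up to $o(n)$. It follows that
\begin{equation}\label{eq:tight}
H(X_1)\approx n,\qquad H(X_4)\approx H(X_4\mid Z_k)\approx\frac n2,\qquad
H(X_4\mid Z_k,Z_4)\approx\frac n4 .
\end{equation}
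It also follows that $H(X_1\mid X_2)\approx0$ and $H(X_k\mid X_4,Z_k)\approx0$, and hence that
$H(X_1\mid X_4,Z_k)\approx0$.

\emph{Step 2: a larger sample.} The function $G(x)=H(X_1\mid X_1[x],Z_2,Z_4)$ is convex. Step 1
gives $G(0)\approx H(X_4\mid Z_2,Z_4)\approx n/4$, and \eqref{eq:fano} gives
$G(\frac12)\gtrsim n/8$. From $G(\frac12)\le\frac14G(0)+\frac34G(\frac23)$ we get
$G(\frac23)\gtrsim n/12$.

Put $Z^*=X_1[\frac23]$. Since $H(X_1\mid X_4,Z^*)\le H(X_1\mid X_4,Z_1)\approx0$,
\[
H(X_4\mid Z^*,Z_4)\approx H(X_1\mid Z^*,Z_4)\ge H(X_2\mid Z^*,Z_4)
\ge2H(X_2\mid Z^*,Z_2,Z_4)\approx2G(\tfrac23)\gtrsim\frac n6 .
\]
Also $H(X_4\mid Z^*)\le H(X_1\mid Z^*)\le n/3$. Together with \eqref{eq:tight}, this shows that
\begin{equation}\label{eq:half}
H(X_4\mid Z_4,\Xi)\gtrsim\tfrac12H(X_4\mid\Xi)
\end{equation}
both for constant $\Xi$ and for $\Xi=Z^*$.

\emph{Step 3: individual packets.} We condition on a sparse sample, as in the pinning arguments
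of \cite{mont,rt}. For either $\Xi$, let $\chi(z)=H(X_4[z]\mid\Xi)-zH(X_4\mid\Xi)$. This
function is concave and vanishes at $0$ and $1$. By \eqref{eq:half},
$\chi(\frac12)\le\eta n$ in both cases, for some positive $\eta=\eta_n\to0$. For
$0<z\le\frac12$, concavity gives $\chi(z)\le2\eta n$ and
$\chi'(z)\le\chi(z)/z\le2\eta n/z$.

Take $z=\sqrt\eta$ and $P=X_4[z]$, so that $H(P)\approx0$. By Lemma~\ref{lem:sample},
\[
\sum_iH(X_{4i}\mid P)\lesssim\frac n2,\qquad \sum_iH(X_{4i}\mid P,Z^*)\lesssim\frac n3 .
\]
The first sum is also at least $H(X_4\mid P)\approx n/2$. Hence
\begin{equation}\label{eq:info}
\sum_iI(X_{4i};Z^*\mid P)\gtrsim\frac n6 .
\end{equation}

\emph{Step 4: two independent samples.} From here on, conditioning on $P$ includes its pattern
and $S^n$. Let $\cI,\cJ\subseteq[n]$ be independent sampling patterns of density $\frac23$, and
let $X_\cI$ denote the packets of $X_1$ indexed by $\cI$. For each value of $\cI$, draw
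$\tilde X$ from the law of $X_4$ given $(P,X_\cI)$, conditionally independently of everything
else. This is the copy construction of \cite{zy}. For fixed $\cI$ and $\cJ$,
\[
I(\tilde X;X_\cJ\mid P,X_{\cI\cap\cJ})\le I(X_\cI;X_\cJ\mid P,X_{\cI\cap\cJ})
\le|\cI\cup\cJ|-H(X_{\cI\cup\cJ}\mid P)\le n-H(X_1\mid P)\approx0 .
\]
The triples $(\tilde X,P,X_\cI)$ and $(X_4,P,X_\cI)$ have the same law, and $\cI\cap\cJ$ has
density $\frac49<\frac12$. Averaging over the patterns, we get
\[
H(\tilde X\mid P,X_\cJ)\gtrsim H(X_4\mid P,X_1[\tfrac49])\gtrsim H(X_4\mid Z_1)\approx\frac n2 .
\]
Therefore
\begin{equation}\label{eq:copy}
\sum_iI(\tilde X_i;X_\cJ\mid P)\le\sum_iH(X_{4i}\mid P)-H(\tilde X\mid P,X_\cJ)\lesssim0 .
\end{equation}

\emph{Step 5: the contradiction.} Let $\varphi_i\in\mathbb R^{q^L}$ be the indicator vector of
the value of $X_{4i}$, minus its conditional mean given $P$. Its $L^2$ norm satisfies
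$\|\varphi_i\|\le1$. For fixed $\cI$, let $\Pi_\cI$ be conditional expectation given
$(P,X_\cI)$, which is an orthogonal projection. Then $\Pi_\cJ\Pi_\cI\varphi_i$ is the law of
$\tilde X_i$ given $(P,X_\cJ)$ minus its law given $P$. Since $q^L$ is fixed, \eqref{eq:copy}
and Pinsker's inequality give
\[
\frac1n\sum_i\E_{\cI,\cJ}\|\Pi_\cJ\Pi_\cI\varphi_i\|^2\to0 .
\]
The operator $\bar\Pi=\E_\cI\Pi_\cI$ is self-adjoint. By the Cauchy--Schwarz inequality,
\[
\big(\E_\cI\|\Pi_\cI\varphi_i\|^2\big)^2=\langle\varphi_i,\bar\Pi\varphi_i\rangle^2
\le\|\bar\Pi\varphi_i\|^2=\langle\varphi_i,\bar\Pi^2\varphi_i\rangle
\le\E_{\cI,\cJ}\|\Pi_\cJ\Pi_\cI\varphi_i\| .
\]
Jensen's inequality now gives $\frac1n\sum_i\E_\cI\|\Pi_\cI\varphi_i\|^2\to0$. But
$\Pi_\cI\varphi_i$ is the law of $X_{4i}$ given $(P,X_\cI)$ minus its law given $P$, and entropy
is bounded and uniformly continuous on the distributions over a fixed alphabet. So
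$\sum_iI(X_{4i};X_1[\frac23]\mid P)=o(n)$, which contradicts \eqref{eq:info}.
\end{IEEEproof}

\end{document}
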